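\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\K}{\mathcal K}
\newcommand{\subs}{\subseteq}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\renewcommand{\phi}{\varphi}

\title{Finitely homogeneous structures without\\ very weak elimination of imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct three homogeneous structures in finite relational signatures for which no finite set of imaginary sorts suffices for weak elimination of imaginaries. This solves the problem of whether every finitely homogeneous structure has \emph{very weak elimination of imaginaries}. All three structures are finitely bounded and G-finite.

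The first two are instances of a general construction, the \emph{gear machine}. One of them is binary and NIP, and the other is ternary and supersimple. The third comes from a variant of the diversification of Kubi\'s and Shelah. It is primitive, has SU-rank one, and has no algebraicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Besides its points, a structure has \emph{imaginaries}: the classes of definable equivalence relations on tuples. For an $\omega$-categorical structure, describing the imaginaries amounts to describing the open subgroups of the automorphism group. Suppose that the structure is \emph{finitely homogeneous}, that is, countable and homogeneous in a finite relational signature. Then the type of any tuple can be read off from its subtuples of a fixed length. One may expect that imaginaries, too, are assembled from pieces of bounded size, and this is what happens in the familiar examples. We show that it fails in general, even for very well behaved structures.

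\paragraph{}
A structure $M$ has \emph{weak elimination of imaginaries} if every imaginary $t$ is definable from finitely many points of $M$ that are algebraic over $t$. This already fails for an equivalence relation with infinitely many infinite classes, where it is restored by adding a sort for the classes. One says that $M$ has \emph{very weak elimination of imaginaries} if weak elimination holds after adding finitely many imaginary sorts.

Whether every finitely homogeneous structure has this property is recorded as an open problem by de la Nuez Gonz\'alez, Ghadernezhad, Marimon and Pinsker~\cite[Examples 9.5 and 9.6]{NGMP}, who quote it from an earlier source. They meet it in two classes whose geometry is well understood: the simple finitely homogeneous structures, which are one-based by~\cite{BFM}, and the NIP rosy ones, which include all binary NIP ones (see~\cite{Simon}). Weak elimination is also a hypothesis in work on the isomorphism problem for oligomorphic groups~\cite{Paolini,NP}. In infinite signatures there are classical counterexamples, such as those in~\cite{EH}, which fail the weaker property of being G-finite.

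The answer to the problem is negative in both of these classes, and G-finiteness does not help.

\begin{thm}\label{ThmOne}
There is a finitely bounded homogeneous structure in a finite binary signature which is NIP and G-finite, and does not have very weak elimination of imaginaries.
\end{thm}

\begin{thm}\label{ThmTwo}
There is a finitely bounded homogeneous structure in a finite ternary signature which is supersimple and G-finite, and does not have very weak elimination of imaginaries.
\end{thm}

\begin{thm}\label{ThmThree}
There is a finitely bounded homogeneous structure in a finite relational signature which is primitive, supersimple of SU-rank one, G-finite and without algebraicity, and in which every imaginary is interalgebraic with a finite set of points, but which does not have very weak elimination of imaginaries.
\end{thm}

A structure bi-interpretable with $M$ lives on finitely many sorts of $M$ and has the same imaginaries. Hence, by~\cite{AZ}, none of the three automorphism groups is topologically isomorphic to the automorphism group of an $\omega$-categorical structure with weak elimination of imaginaries. The arity in Theorem~\ref{ThmOne} is the least possible. Moreover, no example is both NIP and simple, since stable finitely homogeneous structures do have very weak elimination (Section~\ref{SecStable}).

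Our constructions use two ideas by which Kubi\'s and Shelah~\cite{KS} obtained non-universal automorphism groups. The first is \emph{diversification}, a relative of Baudisch's generic variations~\cite{Baudisch}: every parameter carries its own independent structure. The second comes from their \emph{rotating machines}: a wheel is coupled to a larger one, which is moved by a full turn of the first. We put an independent wheel at each vertex of a graph, and couple adjacent wheels through a double cover. Every cycle of the graph then carries a two-valued imaginary. Turning the wheels shows that, for a long induced cycle, this imaginary cannot be recovered from short ones.

Some other ingredients are also known. Our wheels are the standard double covers of the circle and of the generic two-graph; see~\cite{Cameron,Evans,EMI}, and~\cite{Simon} for the role of covers of circles in NIP structures. The link between finite covers, groupoids and finite imaginaries is due to Hrushovski~\cite{Hrushovski}. Pastori and Spiga~\cite{PS}, extending an example of his, found finite imaginaries depending on arbitrarily many points, with a different structure for each number of points. The new feature here is that a single finitely homogeneous structure produces them for unboundedly many points.

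\section{Preliminaries}

General references are~\cite{Hodges,TZ}. A structure is \emph{finitely bounded} if its age is described by finitely many forbidden finite substructures. Permutation groups act on countable sets and carry the topology of pointwise convergence. The pointwise stabilizer of a set $X$ in a group $G$ is denoted by $G_X$.

\subsection{Imaginaries}

Let $M$ be $\omega$-categorical and let $G$ be a dense subgroup of $\aut(M)$. A \emph{sort} is the quotient of a $G$-invariant subset of some $M^k$ by a $G$-invariant equivalence relation. Elements of sorts, including the points of $M$, are \emph{imaginaries}. For a finite set $A$ of imaginaries, $\dcl(A)$ is the set of imaginaries fixed by $G_A$, and $\acl(A)$ is the set of those with a finite $G_A$-orbit. Stabilizers of imaginaries are open, so these notions do not depend on the choice of $G$.

Thus $M$ has very weak elimination of imaginaries if there are finitely many sorts such that every imaginary $t$ lies in $\dcl(D)$ for some finite $D\subs\acl(t)$ contained in their union. Define the \emph{length} of an imaginary $d$ to be the least size of a set $X\subs M$ with $d\in\dcl(X)$.

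\begin{lm}\label{LmCriterion}
Suppose that for every $k$ there are a finite set $A$ of imaginaries and $\sigma\in G$ such that $\sigma$ moves some $t\in\acl(A)$, but fixes all elements of $\acl(A)$ of length at most $k$. Then $M$ does not have very weak elimination of imaginaries.
\end{lm}

\begin{proof}
Given finitely many sorts, let $k$ bound the lengths of their elements, and take $A,\sigma,t$ for this $k$. As $\acl(t)\subs\acl(A)$, the automorphism $\sigma$ fixes every element of $\acl(t)$ in the given sorts. Yet it moves $t$.
\end{proof}

The structure $M$ is \emph{G-finite} if for every finite $X\subs M$ there is a finite $X'\subs M$ with $\acl(X)\subs\dcl(X')$. An open subgroup of $\aut(M)$ lies in only finitely many subgroups. So this agrees with the usual definition~\cite{EMI}, which asks that each open subgroup have a least open subgroup of finite index.

\subsection{Irreducible groups}

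A permutation group is \emph{irreducible} if it has no proper open subgroup of finite index. We need a few standard examples.

\begin{lm}\label{LmIrr}
Let $B$ be the Fra\"iss\'e limit of the finite graphs, of the finite bipartite graphs with named sides, of the finite linear orders, or of the finite sets with three linear orders and a partition into two named parts. Then $\aut(B)_X$ is irreducible for every finite $X\subs B$.
\end{lm}

\begin{proof}
Let $N$ be open and of finite index in $\Gamma=\aut(B)_X$. We may assume that $N$ is normal. Choose a tuple $x$ with $\Gamma_x\leq N$, and let $x'\in\Gamma x$. It suffices to show that $x'\in Nx$.

Add copies $y_0,y_1,\dots$ of $x$ over $X$ one after another, each consisting of new points apart from its entries in $X$. In the case of graphs, join the new points to no earlier point outside $X$. In the case of orders, put the new points above all earlier ones in the same interval determined by $X$. Then the pairs $(x,y_0)$, $(x',y_0)$ and $(y_i,y_j)$, $i<j$, lie in one $\Gamma$-orbit. The $N$-orbits form a $\Gamma$-invariant finite partition of $\Gamma x$, and some two of the $y_i$ are in the same part. Hence so are $x$, $y_0$ and $x'$.
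\end{proof}

\subsection{Patterns}

Let $G$ act on a set $M$ and let $r\geq2$. An \emph{$r$-pattern} on a finite set $I$ assigns a $G$-orbit in $M^r$ to every element of $I^r$. A family $(z_i)_{i\in I}$ \emph{realizes} the pattern if each $(z_{i_1},\dots,z_{i_r})$ lies in the orbit assigned to $(i_1,\dots,i_r)$. We call the action \emph{$r$-local} if it is oligomorphic and the following hold.
\begin{enumerate}[itemsep=0pt]
\item[(L1)] Any two realizations of an $r$-pattern lie in the same orbit.
\item[(L2)] There is $m$ such that an $r$-pattern is realized whenever its restrictions to sets of size at most $m$ are realized.
\end{enumerate}
In this case, take the orbits in $M^r$ as the relations of a structure on $M$. By (L1), this structure is homogeneous and $G$ is dense in its automorphism group. By (L2), it is finitely bounded. Conversely, the automorphism group of a finitely bounded homogeneous structure with finitely many relations, all of arity at most $r$, is $r$-local.

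\section{Gear machines}

A gear machine is built from a frame and a wheel. A \emph{frame} is a countable bipartite graph, with vertex set $V=L\cup R$ and edge set $E\subs L\times R$, together with an oligomorphic group $\Gamma$ of its automorphisms preserving the sides, such that:
\begin{enumerate}[itemsep=0pt]
\item[(F1)] For every finite $V_0\subs V$, the group $\Gamma_{V_0}$ is irreducible and its orbits outside $V_0$ are infinite.
\item[(F2)] There are arbitrarily long induced cycles.
\end{enumerate}
A \emph{wheel} is a countable set $W$ with a transitive oligomorphic permutation group $H$ and a central involution $\rho\in H$, such that:
\begin{enumerate}[itemsep=0pt]
\item[(W1)] For every finite $W_0\subs W$, including the empty set, $H_{W_0}$ is irreducible.
\item[(W2)] If $h\in H$ has a fixed point, then $hw\ne\rho w$ for all $w\in W$.
\end{enumerate}
In particular, $\rho$ has no fixed points. The elements of $\overline W=W/\langle\rho\rangle$ will be called \emph{positions}. One should think of $\rho$ as a full turn, after which every position is back in its place.

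The \emph{gear} $Z$ is the quotient of $W\times W$ by the involution $(\rho,\rho)$. We write $[u,v]$ for the class of $(u,v)$, so that $[\rho u,v]=[u,\rho v]$. The \emph{gear machine} has one gear over each edge:
$$M=E\times Z.$$
A point $z=((a,b),[u,v])$ has a position at each endpoint of its edge: the image of $u$ in $\overline W$ at $a$, and the image of $v$ at $b$. Exactly one other point has the same edge and the same positions. It is the \emph{twin} $z^*=((a,b),[\rho u,v])$.

Let $G$ be the group generated by the following permutations of $M$.
\begin{itemize}[itemsep=0pt]
\item An element $g\in\Gamma$ sends $(e,[u,v])$ to $(ge,[u,v])$.
\item An element $h=(h_a)_{a\in V}\in H^V$ sends $((a,b),[u,v])$ to $((a,b),[h_au,h_bv])$.
\item For $F\subs E$, the \emph{flip} $\phi_F$ exchanges all twins over the edges in $F$ and fixes the other points. We write $\phi_e$ for $\phi_{\{e\}}$.
\end{itemize}
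Flips commute with each other and with $H^V$, the group $\Gamma$ normalizes $H^V$, and $g\phi_Fg^{-1}=\phi_{gF}$. Therefore every element of $G$ can be written, not uniquely, as $\phi_Fhg$. Let $\rho_a\in H^V$ equal $\rho$ at the vertex $a$ and the identity elsewhere, and let $E(a)$ be the set of edges at $a$. A full turn of one wheel flips all the adjacent gears:
\begin{equation}\label{EqTurn}
\rho_a=\phi_{E(a)}.\tag{$*$}
\end{equation}

We first turn $M$ into a homogeneous structure.

\begin{lm}\label{LmTwins}
If $z,z'$ lie over the same edge, then $(z,z')$ and $(z,z'^*)$ are in different $G$-orbits.
\end{lm}

\begin{proof}
Write $z=(e,[u,v])$ and $z'=(e,[u',v'])$. An element of $G$ fixing $z$ acts on the gear over $e$ as some $(h,h')\in H\times H$, because a flip acts there as $(\rho,1)$ or trivially. Multiplying by $(\rho,\rho)$ if necessary, we get $hu=u$ and $h'v=v$. If $z'$ is sent to its twin, then $hu'=\rho u'$ or $h'v'=\rho v'$. Both contradict (W2).
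\end{proof}

\begin{lm}\label{LmLocal}
If the actions of $\Gamma$ on $V$ and of $H$ on $\overline W$ are $r$-local, then so is the action of $G$ on $M$.
\end{lm}

\begin{proof}
Up to the action of $\Gamma$ and $H^V$, there are finitely many possibilities for the edges and positions of an $n$-tuple, and each is shared by $2^n$ tuples. So $G$ is oligomorphic.

Consider two realizations of the same $r$-pattern. The families of their endpoints have the same $r$-pattern, so after applying an element of $\Gamma$ they have the same edges. At every vertex their positions have the same $r$-pattern, so after applying an element of $H^V$ they have the same positions. After a flip, they agree at one index over each edge that occurs. By Lemma~\ref{LmTwins} they now agree everywhere. This proves (L1).

For (L2), choose $m\geq\max(3,r)$ that works for both given actions. Fix an $r$-pattern on $I$ whose restrictions to sets of size at most $m$ are realized. Passing to endpoints, we obtain an $r$-pattern for $\Gamma$ on $I\times\{L,R\}$ with the same property. Realizing it gives edges $e_i$, $i\in I$. For a vertex $a$, put $I_a=\{i: e_i\in E(a)\}$. The orbit assigned to an element of $I_a^r$ consists of tuples with a common endpoint on the side of $a$, and their positions at that endpoint form an $H$-orbit. This defines an $r$-pattern for $H$ on $I_a$, whose restrictions to sets of size at most $m$ are realized. Let $p_a\colon I_a\to\overline W$ realize it.

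Call a family $(y_i)_{i\in J}$, $J\subs I$, \emph{adapted} if each $y_i$ lies over $e_i$ and has position $p_a(i)$ at each endpoint $a$ of $e_i$. If $|J|\leq m$, then the pattern on $J$ has an adapted realization: move any realization by $\Gamma$ and $H^V$, as above. Using flips, we may also prescribe which twin is used at one index over each edge.

For each edge $e$ that occurs, choose an index $i(e)$ with $e_{i(e)}=e$, and an adapted point $z_{i(e)}$. For every other $i$ with $e_i=e$, choose $z_i$ so that $(z_{i(e)},z_i)$ is an adapted realization of the pattern on $\{i(e),i\}$. By Lemma~\ref{LmTwins}, $z_i$ is unique. Suppose $e_i=e_j=e$, and take an adapted realization on $\{i(e),i,j\}$ which agrees with $z$ at $i(e)$. By uniqueness it agrees with $z$ at $i$ and $j$. So $(z_i,z_j)$ realizes the pattern on $\{i,j\}$.

Finally, let $|J|\leq r$, and take an adapted realization on $J$ agreeing with $z$ at one index over each edge. By the previous paragraph and Lemma~\ref{LmTwins}, it agrees with $z$ on all of $J$. Hence $z$ realizes the whole pattern.
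\end{proof}

From now on we assume the hypothesis of Lemma~\ref{LmLocal}, and regard $M$ as a structure whose relations are the $G$-orbits in $M^r$. Edges are imaginaries of $M$. In the next two lemmas, $A$ is the edge set of an induced cycle of the frame and $V_A$ is its vertex set. Note that $\phi_Fhg\in G_A$ if and only if $g\in\Gamma_{V_A}$.

\begin{lm}\label{LmLong}
For $e\in A$, the flip $\phi_e$ moves some element of $\acl(A)$.
\end{lm}

\begin{proof}
The commutation rules show that
$$K=\{\phi_Fhg: g\in\Gamma_{V_A},\ h\in H^V,\ |F\cap A|\text{ is even}\}$$
is a subgroup of $G$, and that $G_A=K\cup\phi_eK$.

Fix $w\in W$, and let $z$ be the tuple of all points $(e',[w,w])$ with $e'\in A$. Suppose that a product $\phi_Fhg$ fixes $z$. Then $g\in\Gamma_{V_A}$, and for every $a\in V_A$ we have $h_aw=\rho^{\varepsilon_a}w$ for some $\varepsilon_a\in\Z_2$. An edge $(a,b)\in A$ must then belong to $F$ exactly when $\varepsilon_a\ne\varepsilon_b$. As $A$ is a cycle, $|F\cap A|$ is even.

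It follows that $G_z\leq K$. It also follows that $\phi_e\notin K$, since otherwise the identity could be written as $\phi_Fhg$ with $|F\cap A|$ odd. The translates of $Kz$ thus form an invariant partition of the orbit $Gz$, and the class $t=Kz$ is an imaginary with stabilizer $K$. Its $G_A$-orbit consists of the two distinct elements $t$ and $\phi_et$.
\end{proof}

The next lemma is the heart of the construction.

\begin{lm}\label{LmShort}
If $d\in\acl(A)$ has length less than $|A|$, then every flip fixes $d$.
\end{lm}

\begin{proof}
Let $S(d)=\{e\in E:\phi_ed\ne d\}$. Choose $X\subs M$ with $d\in\dcl(X)$ and $|X|<|A|$, and let $E_0$ be the set of edges under the points of $X$. If $F\cap E_0=\emptyset$, then $\phi_F$ fixes $d$. So $S(d)\subs E_0$. Since flips commute and $E_0$ is finite, we get
\begin{equation}\label{EqSupp}
\phi_Fd=\phi_{F\cap S(d)}d\quad\text{for all }F\subs E.\tag{$**$}
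\end{equation}
It remains to show that $S(d)$ is empty.

We have $S(gd)=gS(d)$ for $g\in\Gamma$, and $d$ has a finite orbit under $\Gamma_{V_A}$. Hence so does every edge in the finite set $S(d)$. By (F1), the endpoints of such an edge are in $V_A$. The cycle is induced, so $S(d)\subs A$. The inclusion is proper, because $|S(d)|<|A|$.

Suppose that $S(d)\ne\emptyset$. Then some vertex $a$ of the cycle lies on exactly one edge $e$ of $S(d)$. Consider the copy of $H$ acting at $a$. It fixes all edges, so the stabilizer of $d$ has finite index in it. This stabilizer is also open, because $d\in\dcl(X)$. By (W1) it is all of $H$. Now \eqref{EqTurn} and \eqref{EqSupp} give
$$d=\rho_ad=\phi_{E(a)}d=\phi_ed,$$
contradicting $e\in S(d)$.
\end{proof}

\begin{lm}\label{LmGfinite}
The structure $M$ is G-finite.
\end{lm}

\begin{proof}
Let $X\subs M$ be finite. Let $V_0$ be the set of endpoints of the edges under $X$, and let $E_0$ be the set of all edges with both endpoints in $V_0$. Choose a finite nonempty $W_0\subs W$ so that
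$$X\subs X':=\{(e,[u,v]): e\in E_0,\ u,v\in W_0\}.$$
Suppose that $\phi_Fhg$ fixes $X'$ pointwise. Then $g\in\Gamma_{V_0}$. For $a\in V_0$, the map $h_a$ sends each $u\in W_0$ to $u$ or to $\rho u$, and by (W2) the choice is the same for all $u$. Using \eqref{EqTurn}, we rewrite the product so that $h_a\in H_{W_0}$ for all $a\in V_0$. After that, $F\cap E_0=\emptyset$.

Let $d\in\acl(X)$, and let $N$ be the kernel of the action of $G_X$ on the orbit of $d$. It is an open normal subgroup of finite index in $G_X$. By irreducibility, $N$ contains $\Gamma_{V_0}$, the copy of $H_{W_0}$ at each $a\in V_0$, and the copy of $H$ at each $a\notin V_0$. By openness, it contains all elements of $H^V$ that are trivial on a certain finite set of vertices, and all flips that avoid a certain finite set of edges. An edge $e\notin E_0$ has an infinite $\Gamma_{V_0}$-orbit, so $\phi_e\in N$ by normality. Consequently $N$ contains the three factors $\phi_F$, $h$, $g$ above. Thus $G_{X'}\leq N$ and $d\in\dcl(X')$.
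\end{proof}

\begin{tw}\label{ThmMachine}
Given a frame and a wheel such that the actions of $\Gamma$ on $V$ and of $H$ on $\overline W$ are $r$-local, the gear machine is a finitely bounded homogeneous structure in a finite signature of arity $r$. It is G-finite and does not have very weak elimination of imaginaries.
\end{tw}

\begin{proof}
Only the last assertion remains. Given $k$, use (F2) to find an induced cycle whose edge set $A$ has more than $k$ elements, and let $\sigma=\phi_e$ for some $e\in A$. Lemmas~\ref{LmLong} and~\ref{LmShort} verify the hypothesis of Lemma~\ref{LmCriterion}.
\end{proof}

For the applications we need one more remark. Suppose that $\Gamma=\aut(B)$, and that $W$ is interpreted in an $\omega$-categorical structure $T$ in such a way that $\aut(T)$ acts on $W$ by elements of $H$. Then \emph{the gear machine is interpretable in the disjoint union of $B$ and $T$}. Indeed, the set $E\times Z$ is interpretable there. The group $\aut(B)\times\aut(T)$ acts on it by elements of $G$, with the second factor acting in the same way at all vertices. So the $G$-orbits of tuples are invariant under this group, and hence definable.

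\subsection{An application: circles}

Let $B$ be the Fra\"iss\'e limit of the finite sets with a partition into $L$ and $R$ and with three linear orders $<_1,<_2,<_3$. Join $a\in L$ to $b\in R$ if $a$ is below $b$ in all three orders. The group $\Gamma=\aut(B)$ is $2$-local, and (F1) follows from Lemma~\ref{LmIrr} and strong amalgamation.

To check (F2), let $n\geq3$ and take points $a_1,\dots,a_n$ in $L$ and $b_1,\dots,b_n$ in $R$. Order them according to the values in the following table, breaking ties arbitrarily.
$$
\begin{array}{c|ccc}
 & a_1 & a_i\ \ (i\geq2) & b_j\\ \hline
<_1 & 1 & i & j+\frac32\\[2pt]
<_2 & -n & -i & \frac12-j\\[2pt]
<_3 & 2 & 0 & 3\text{ if }j\in\{1,n\},\text{ otherwise }1
\end{array}
$$
The neighbours of $a_1$ are $b_1$ and $b_n$. For $i\geq2$, the neighbours of $a_i$ are $b_{i-1}$ and $b_i$. So this is an induced cycle of length $2n$.

Now let $W=\Q/4\Z$. Let $H$ be induced by the increasing bijections $f$ of $\Q$ with $f(x+1)=f(x)+1$, and let $\rho$ be the rotation by $2$. The group $H$ contains all rotations, so it is transitive, and $\rho$ is central. Write each point as $j+s$ with $j\in\Z_4$ and $s\in T:=[0,1)\cap\Q$. The stabilizer $H_0$ keeps $j$ fixed and acts on $s$ as $\aut(T,<)$. This shows that $H$ is oligomorphic and satisfies (W2). By Lemma~\ref{LmIrr}, it also gives (W1) for nonempty $W_0$. An open subgroup of finite index in $H$ therefore contains $H_0$. It contains the rotations as well, since they form a divisible group. So it equals $H$, and we have a wheel.

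We claim that $H$ is $2$-local on $\overline W=\Q/2\Z$. There are four orbits of pairs $(x,y)$, according to which of the sets $\{0\}$, $(0,1)$, $\{1\}$, $(1,2)$ contains $y-x$. Consider a tuple $(x_0,\dots,x_n)$, rotated so that $x_0=0$, and write $x_i=\varepsilon_i+s_i$ with $\varepsilon_i\in\{0,1\}$ and $s_i\in T$. Its orbit is determined by the $\varepsilon_i$ and the order type of $(s_0,\dots,s_n)$. The orbit of $(x_0,x_i)$ determines $\varepsilon_i$. Once $\varepsilon_i$ and $\varepsilon_j$ are known, the orbit of $(x_i,x_j)$ and the comparison of $s_i$ with $s_j$ determine each other. This proves (L1). In the same way, a pattern realized on all sets of size at most four yields values $\varepsilon_i$ and a linear preorder of the indices in which $0$ is least. Any choice of the $s_i$ with this order type and $s_0=0$ realizes the pattern. This proves (L2).

Theorem~\ref{ThmMachine} now applies with $r=2$. The machine is interpretable in the disjoint union of $B$ and $(T,<)$. With $0$ named, this union has quantifier elimination in a signature of linear orders and unary predicates, so it is NIP. Theorem~\ref{ThmOne} follows.

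\subsection{Another application: two-graphs}

A \emph{two-graph} on a set is a $\Z_2$-valued function $s$ on its three-element subsets whose values add up to $0$ on every four-element subset. A graph, viewed as a $\Z_2$-valued function $g$ on two-element subsets, gives the two-graph
$$\delta g(x,y,z)=g(x,y)+g(y,z)+g(x,z).$$
Every two-graph $s$ has this form: fix a point $x_0$, make it isolated, and put $g(x,y)=s(x_0,x,y)$ for the other pairs. Moreover, $\delta g=0$ if and only if $g(x,y)=u(x)+u(y)$ for some $\Z_2$-valued function $u$, whose value at one point may be chosen freely.

As the frame, take the Fra\"iss\'e limit $B$ of the finite bipartite graphs with named sides. Condition (F1) holds as before, (F2) is clear, and $\aut(B)$ is $3$-local.

Let $(T,g)$ be the random graph and put $W=T\times\Z_2$. Join $(x,i)$ to $(y,j)$ if $x\ne y$ and $g(x,y)+i+j=1$. Let $\rho(x,i)=(x,i+1)$, and let $H$ be the group of automorphisms of this graph that commute with $\rho$. A point $w$ is not adjacent to $\rho w$, and it is adjacent to exactly one point of every other $\rho$-orbit. This gives (W2). By the extension property of $T$, every isomorphism between finite $\rho$-invariant induced subgraphs that commutes with $\rho$ extends to an element of $H$. So $H$ is transitive and oligomorphic.

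The neighbours of a point $w$ form a random graph, and restriction identifies $H_w$ with its automorphism group. By Lemma~\ref{LmIrr}, (W1) holds for nonempty $W_0$. An open subgroup of finite index in $H$ thus contains every $H_w$. Two points in different $\rho$-orbits have a common neighbour $w$, so they are in one $H_w$-orbit. Hence the subgroup is transitive and equals $H$. So this is a wheel too.

The action of $H$ on $\overline W=T$ preserves $\delta g$, which counts modulo $2$ the edges between arbitrary lifts of three positions. Conversely, given distinct positions $x_0,\dots,x_n$, lift $x_0$ arbitrarily and lift the others to non-neighbours of that lift. For $0<i<j$, adjacency between the lifts of $x_i$ and $x_j$ is then given by $\delta g(x_0,x_i,x_j)$. So the $H$-orbit of the tuple is determined by its two-graph. All finite two-graphs occur, and they are defined by a condition on four points. Therefore the action is $3$-local.

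Theorem~\ref{ThmMachine} applies with $r=3$. The machine is interpretable in the disjoint union of the random bipartite graph and the random graph, so it is supersimple. This completes the proof of Theorem~\ref{ThmTwo}.

\section{Diversification along a graph}

Gear machines are imprimitive, and twins are algebraic over each other. To remove these features we let every point play two roles. In the terminology of~\cite{KS}, it is both a consumer, with its own two-graph, and a product in the two-graphs of other points.

Let $\K$ be the class of finite sets carrying the following data.
\begin{enumerate}[itemsep=0pt]
\item[(K1)] A graph $\sim$ and an irreflexive binary relation $\to$. We put $N(a)=\{x:a\to x\}$, and $N(e)=N(a)\cap N(b)$ for an edge $e=\{a,b\}$ of $\sim$.
\item[(K2)] For each point $a$, a graph $g_a$ on $N(a)$.
\item[(K3)] For each edge $e$, a function $f_e\colon N(e)\to\Z_2$.
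\end{enumerate}
We code $g$ and $f$ by ternary relations which hold where the value is $1$. Then $\K$ is a Fra\"iss\'e class with free amalgamation. Let $\U^+$ be its limit. For a point $a$, and for an edge $e=\{a,b\}$ and distinct $x,y\in N(e)$, put
$$s_a=\delta g_a,\qquad \tau_e(x,y)=g_a(x,y)+g_b(x,y)+f_e(x)+f_e(y).$$
The \emph{visible part} of a structure consists of $\sim$, $\to$, and the two relations of arity four that code $s$ and $\tau$. Our example $\U$ is the visible part of $\U^+$. All imaginaries and closures below refer to $\U$.

The following two operations, called \emph{switchings}, preserve the visible part.
\begin{enumerate}[itemsep=0pt]
\item[(S1)] Given $a\to x$, add $1$ to $g_a(x,y)$ for all $y\in N(a)\setminus\{x\}$, and add $1$ to $f_e(x)$ for all edges $e$ with $a\in e$ and $x\in N(e)$.
\item[(S2)] Given an edge $e$, add $1$ to all values of $f_e$.
\end{enumerate}
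The \emph{parameters} of a switching are $a$ and $x$ in (S1), and the endpoints of $e$ in (S2). Switchings commute, and each is its own inverse. A switching does not affect a substructure that omits one of its parameters.

\begin{lm}\label{LmSwitch}
Suppose that $(g,f)$ and $(g',f')$ are the data of two structures in $\K$ with the same underlying set and the same visible part. Then there are functions $u_a\colon N(a)\to\Z_2$ and constants $c_e\in\Z_2$ such that
$$g'_a(x,y)=g_a(x,y)+u_a(x)+u_a(y),\qquad f'_e(x)=f_e(x)+u_a(x)+u_b(x)+c_e,$$
where $e=\{a,b\}$. The value of each $u_a$ at one point may be prescribed. The second structure arises from the first by \textup{(S1)} at all $(a,x)$ with $u_a(x)=1$ and \textup{(S2)} at all $e$ with $c_e=1$.
\end{lm}

\begin{proof}
The functions $u_a$ exist because $\delta(g_a+g'_a)=0$. As the two structures have the same $\tau_e$, the function $f_e+f'_e+u_a+u_b$ is constant on $N(e)$.
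\end{proof}

\begin{lm}\label{LmIso}
Let $\theta$ be a composition of finitely many switchings of $\U^+$. Every isomorphism from a finite substructure of $\theta\U^+$ to a substructure of $\U^+$ extends to an isomorphism $\theta\U^+\to\U^+$. The extension is an automorphism of $\U$.
\end{lm}

\begin{proof}
We check that $\theta\U^+$ has the extension property for $\K$. By amalgamation, it suffices to do so over finite sets $X$ containing the parameters of $\theta$. If $Y\in\K$ extends $\theta X$, then $\theta Y$ extends $X$, so it embeds into $\U^+$ over $X$. The same map embeds $Y$ into $\theta\U^+$. The first assertion now follows by back-and-forth. The second holds because both structures have visible part $\U$.
\end{proof}

\begin{lm}\label{LmBasic}
The structure $\U$ is homogeneous, finitely bounded, primitive, without algebraicity, and supersimple of SU-rank one.
\end{lm}

\begin{proof}
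Let $p$ be an isomorphism between finite substructures of $\U$. By Lemma~\ref{LmSwitch}, it is a partial isomorphism from some $\theta\U^+$ to $\U^+$. By Lemma~\ref{LmIso}, it extends to an automorphism of $\U$.

In the age of $\U$, each $s_a$ is a two-graph on $N(a)$, and for each edge $e=\{a,b\}$ the graph $\tau_e$ on $N(e)$ satisfies $\delta\tau_e=s_a+s_b$. These conditions involve at most five points, and together with (K1) they describe the age. Indeed, given such data, choose $g_a$ with $\delta g_a=s_a$. Then $\delta(\tau_e+g_a+g_b)=0$ on $N(e)$, which provides $f_e$.

Clearly $\U$ is transitive. If $O$ is an orbit of pairs of distinct points and $x\ne y$, then there is $z$ with $(x,z),(y,z)\in O$. So $\U$ is primitive. Free amalgamation implies that $\U^+$ has no algebraicity, hence neither has $\U$.

Finally, take the random structure in which $g_a(x,y)$ and $f_{\{a,b\}}(x)$ are defined on all triples of distinct points, regardless of $\sim$ and $\to$. Discarding the values not required by (K2) and (K3) leaves a structure with the extension property for $\K$. So $\U$ is an infinite first-order reduct of a random structure, and it is supersimple of SU-rank one.
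\end{proof}

For a finite set $X\subs\U$ and $\alpha\in\aut(\U)$, let $X_\alpha\in\K$ be the structure on $X$ obtained by pulling back, along $\alpha$, the substructure of $\U^+$ on $\alpha X$. It has the same visible part as the substructure $X$ of $\U^+$.

\begin{lm}\label{LmKey}
Let $A,X\subs\U$ be finite, let $C=A\cap X$, and let $d\in\acl(A)\cap\dcl(X)$.
\begin{enumerate}[itemsep=0pt]
\item[\textup{(a)}] We have $d\in\acl(C)$.
\item[\textup{(b)}] Let $\alpha\in\aut(\U)_C$. If $X_\alpha$ arises from $X$ by switchings, each having a parameter outside $C$, then $\alpha d=d$.
\end{enumerate}
\end{lm}

\begin{proof}
We first show that $\aut(\U^+)_C$ fixes $d$. Let $x$ enumerate $X$, and define $\pi(\beta x)=\beta d$ for $\beta\in\aut(\U)$. This is a well-defined equivariant map. In $\U^+$, take infinitely many copies $x_0,x_1,\dots$ of $x$ over $A$, freely amalgamated over $A$. Since $d\in\acl(A)$, we have $\pi(x_i)=\pi(x_j)$ for some $i\ne j$. The substructure on $x_i\cup x_j$ is the free amalgam of two copies of $X$ over $C$. By homogeneity of $\U^+$, any two copies of $x$ that are freely amalgamated over $C$ have the same image under $\pi$. Given $\beta\in\aut(\U^+)_C$, choose a copy $x'$ of $x$ freely amalgamated with $X\cup\beta X$ over $C$. Then $\beta d=\pi(\beta x)=\pi(x')=\pi(x)=d$.

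Next, for $\alpha\in\aut(\U)_C$ the imaginary $\alpha d$ depends only on $X_\alpha$. Indeed, if $X_\alpha=X_{\alpha'}$, then $\alpha'$ agrees on $X$ with $\beta\alpha$ for some $\beta\in\aut(\U^+)_C$. The first paragraph, applied to $\alpha A$, $\alpha X$ and $\alpha d$, gives $\alpha'd=\beta\alpha d=\alpha d$. There are finitely many structures on $X$, so (a) follows.

For (b), let $\theta$ be the composition of the given switchings, now applied to $\U^+$. Choose $\beta\in\aut(\U^+)_C$ with $\beta X\cap X=C$. Then $d=\beta d\in\dcl(\beta X)$. Each of the switchings has a parameter outside $\beta X$, so $\theta$ does not affect $\beta X$. Lemma~\ref{LmIso} gives an isomorphism $\alpha'\colon\theta\U^+\to\U^+$ fixing $\beta X$ pointwise. Now $\alpha'd=d$ and $X_{\alpha'}=\theta X=X_\alpha$, whence $\alpha d=d$.
\end{proof}

\begin{lm}\label{LmGeom}
Every imaginary of $\U$ is interalgebraic with a finite subset of $\U$, and $\U$ is G-finite.
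\end{lm}

\begin{proof}
We use Neumann's separation lemma: a finite set of points with infinite orbits can be moved off any given finite set. Let $d\in\dcl(X)$ with $X\subs\U$ finite. Applying the lemma to the stabilizer of $d$, we find $\alpha$ fixing $d$ such that $C=\alpha X\cap X$ is contained in $\acl(d)$. Since $d\in\dcl(\alpha X)$, Lemma~\ref{LmKey}(a) gives $d\in\acl(C)$.

Now let $A\subs\U$ be finite. Choose $x_0\notin A$ with $a\to x_0$ for all $a\in A$, and put $A'=A\cup\{x_0\}$. We show that $\acl(A)\subs\dcl(A')$. Let $d\in\acl(A)$ and $\alpha\in\aut(\U)_{A'}$, and choose a finite $X\supseteq A'$ with $d\in\dcl(X)$. Apply Lemma~\ref{LmSwitch} to $X$ and $X_\alpha$, prescribing $u_a(x_0)=0$ for $a\in A$. The two structures agree on $A'$. Therefore $u_a(x)=0$ whenever $a,x\in A$ and $a\to x$, and $c_e=0$ for all edges $e\subs A$. So each switching involved has a parameter outside $A$, and $\alpha d=d$ by Lemma~\ref{LmKey}(b).
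\end{proof}

\begin{lm}\label{LmFail}
The structure $\U$ does not have very weak elimination of imaginaries.
\end{lm}

\begin{proof}
Fix $k$. Choose $A\subs\U$ with $|A|>\max(k,2)$ on which $\sim$ is a cycle and $\to$ is empty. Let $e_0$ be an edge of this cycle and let $\theta$ be the switching (S2) at $e_0$. It does not affect $A$, so there is an isomorphism $\sigma\colon\theta\U^+\to\U^+$ fixing $A$ pointwise. We check that $A$ and $\sigma$ are as in Lemma~\ref{LmCriterion}.

On the nonempty set $Y=\bigcap_{a\in A}N(a)$ define $\chi(x)=\sum_ef_e(x)$, where $e$ runs over the edges of the cycle. Every vertex lies on two of these edges, so for distinct $x,y\in Y$ we have
$$\chi(x)+\chi(y)=\sum_e\tau_e(x,y).$$
Thus the fibres of $\chi$ are the two classes of an equivalence relation definable over $A$ in $\U$. Their codes belong to $\acl(A)$. Since $\chi(\sigma x)=\chi(x)+1$, they are exchanged by $\sigma$.

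Now let $d\in\acl(A)\cap\dcl(X)$ with $|X|\leq k$, and put $C=A\cap X$. If $e_0\not\subs X$, then $X_\sigma=X$, and $\sigma d=d$ by Lemma~\ref{LmKey}(b). So assume that $e_0\subs X$, in which case $X_\sigma=\theta X$. As $C$ is a proper subset of $A$, the graph on $C$ is a forest. Hence there is $P\subs C$ such that $e_0$ is the only edge inside $C$ with exactly one endpoint in $P$.

In the structure $X$, perform (S1) at all $(a,x)$ with $a\in P$ and $a\to x$. Each such $x$ is outside $C$, because $\to$ is empty on $A$. The graphs $g_a$ end up unchanged, and $1$ is added to $f_e$ precisely for the edges $e$ of $X$ with exactly one endpoint in $P$. Apart from $e_0$, all these edges have an endpoint outside $C$. Performing (S2) at each of them other than $e_0$, we reach $\theta X$. So Lemma~\ref{LmKey}(b) again gives $\sigma d=d$.
\end{proof}

Lemmas~\ref{LmBasic}, \ref{LmGeom} and~\ref{LmFail} together prove Theorem~\ref{ThmThree}.

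\section{Stable structures}\label{SecStable}

A theory that is both NIP and simple is stable. The following standard application of canonical bases therefore shows that Theorems~\ref{ThmOne} and~\ref{ThmTwo} cannot be witnessed by the same structure. It also covers unary signatures.

\begin{prop}
Every stable finitely homogeneous structure has very weak elimination of imaginaries.
\end{prop}

\begin{proof}
Up to renaming variables, there are finitely many atomic formulas $\psi(x;y)$ without dummy variables. By uniform definability of types, the canonical parameters of the definitions of global $\psi$-types lie in one sort depending only on $\psi$. We show that these sorts suffice.

Let $t=\pi(b)$, where $b$ is a tuple and $\pi$ is the projection onto a sort. Let $p$ be the global nonforking extension of the type of $b$ over $\acl(t)$. Let $D$ be the finite set of canonical parameters of its $\psi$-definitions, with $\psi$ as above and $x$ running over the subtuples of the variables of $p$. Then $D\subs\acl(t)$. By quantifier elimination, an automorphism of the monster model fixing $D$ pointwise fixes $p$. It then fixes $t$, since $p$ says that the value of $\pi$ is $t$. So $t\in\dcl(D)$.
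\end{proof}

We leave two questions undecided. Can a counterexample be both binary and simple? And does every finitely homogeneous structure have finitely many sorts such that each imaginary is at least \emph{interalgebraic} with a tuple from these sorts? The long imaginaries constructed here are interalgebraic with the cycles that carry them, so they do not answer the second question.

\end{document}
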